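\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\RN}{\mathbb{R}^{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Minimal and maximal solutions with a given initial trace for the
Hamilton--Jacobi parabolic equation with absorption: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note deals with the nonnegative solutions of
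\[
u_{t}-\Delta u+|\nabla u|^{q}=0,\qquad 1<q<\frac{N+2}{N+1},
\]
in $\RN$, or in a bounded domain with zero boundary values. The initial trace
is infinite on a closed set $\cS$ and equal to a Radon measure $u_{0}$
elsewhere. Bidaut-V\'eron and Dao proved that there is a minimal solution with
this trace, and a maximal one when $\cS$ is compact and $u_{0}$ is bounded. We
give a short proof which relies only on classical parabolic theory. An explicit
subsolution and two test functions replace the Bernstein estimates, the
uniqueness theory for measure data and the very singular solution. The same
argument gives both extremal solutions, so the maximal one needs no additional
assumption on $\cS$ or $u_{0}$.

\medskip
\textbf{A.M.S. Subject Classification} 35K15, 35K55, 35B51, 35D30
\end{abstract}
\tableofcontents

\section{Introduction}

We are concerned with the equation
\begin{equation}
u_{t}-\Delta u+|\nabla u|^{q}=0 \label{eq}
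\end{equation}
in $Q_{\Omega,T}=\Omega\times(0,T)$, $0<T\le\infty$, in the subcritical range
\[
1<q<q_{\ast}=\frac{N+2}{N+1}.
\]
Either $\Omega=\RN$, and nothing is assumed as $|x|\to\infty$, or $\Omega$ is a
smooth bounded domain and $u$ vanishes on $\partial\Omega\times(0,T)$. By a
\textit{solution} we mean a nonnegative weak solution of the corresponding
problem, see Definition \ref{def}.\medskip

Let $\cS$ be relatively closed in $\Omega$, let $\cR=\Omega\setminus\cS$, and
let $u_{0}$ belong to the cone $\mathcal{M}^{+}(\cR)$ of nonnegative Radon
measures on $\cR$. A solution has the \textit{initial trace} $(\cS,u_{0})$ if
\begin{align}
\lim_{t\to0}\int_{\cR}u(\cdot,t)\psi\,dx&=\int_{\cR}\psi\,du_{0},
&&\forall\psi\in C_{c}(\cR),\label{reg}\\
\lim_{t\to0}\int_{B(y,r)\cap\Omega}u(\cdot,t)\,dx&=\infty,
&&\forall y\in\cS,\ \forall r>0.\label{sing}
\end{align}
When $u_{0}$ is bounded, \textit{weak convergence to $u_{0}$ in $\cR$} is
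understood as in \cite[Corollary 5.2]{BD}: (\ref{reg}) holds for every bounded
continuous $\psi$ on $\Omega$ whose support, relative to $\Omega$, lies in
$\cR$.\medskip

We begin with the earlier work. For the absorption $u^{q}$, the theory of the
initial trace is due to Marcus and V\'eron \cite{MaVe}. For (\ref{eq}) with
$q<q_{\ast}$, bounded measures were treated in \cite{BeLa99}, \cite{BiDao2},
and Radon measures in \cite{Bi}. The trace $(\{0\},0)$ is that of the very
singular solution, see \cite{BeLa01}, \cite{BiDao1}. Bidaut-V\'eron and Dao
\cite{BD} showed that every solution has a trace. Their main result
\cite[Theorem 1.5]{BD} goes in the converse direction. If $\cR\neq\emptyset$,
there is a minimal solution with trace $(\cS,u_{0})$. If moreover $\cS$ is
compact and $u_{0}$ is bounded, there is a maximal one; for bounded $\Omega$,
it is maximal among the solutions which converge weakly to $u_{0}$ in $\cR$.

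Their proof, the only one we know of, first treats the case where $\cS$ is the
closure of a smooth open set, and then shrinks such sets. Compactness comes
from the universal bounds and gradient estimates of \cite{CLS}, \cite{SoZh},
\cite{Bi}. The trace of the limit is identified by means of equi-integrability
of the gradient term, uniqueness and stability for measure data, and comparison
with the very singular solution. The maximal solution requires a separate
argument, with comparisons near $\cS$ and away from $\cS$.\medskip

Without these tools we prove the following statement, which contains
\cite[Theorem 1.5]{BD}.

\begin{theorem}
\label{main}Let $1<q<q_{\ast}$, and let $\Omega$ be $\RN$ or a smooth bounded
domain. Let $\cS\neq\RN$ be relatively closed in $\Omega$, and
$u_{0}\in\mathcal{M}^{+}(\cR)$.\medskip

(i) The set of solutions with trace $(\cS,u_{0})$ is nonempty, and it has a
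smallest and a largest element.\medskip

(ii) If $\Omega$ is bounded, $\cS$ is compact and $u_{0}$ is bounded, the same
is true of the set of solutions with trace $(\cS,u_{0})$ which converge weakly
to $u_{0}$ in $\cR$.
\end{theorem}

Section \ref{s2} contains the estimates. Throughout we write
\[
G_{t}(x)=(4\pi t)^{-N/2}e^{-|x|^{2}/4t},\qquad q'=\frac{q}{q-1},\qquad
\theta=\frac{N+2-(N+1)q}{2},
\]
so that $q<q_{\ast}$ means $\theta>0$. The simplification comes from two
observations.\medskip

1) If $g\ge0$ has mass $k$, then $\exp(-ck^{q-1}t^{\theta})\,G_{t}\ast g$ is a
subsolution of (\ref{eq}), for some $c=c(N,q)$. This prevents any loss of
initial mass, on $\cR$ as well as on $\cS$.\medskip

2) A test function moving at constant speed carries a bound on the initial mass
of one ball to all other balls. This gives compactness.\medskip

In Section \ref{s3} we show that all the solutions with trace $(\cS,u_{0})$
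satisfy the same pointwise bounds, and that these bounds determine the trace.
They are preserved by taking minima and maxima, and Theorem \ref{main}
follows.\medskip

Several ideas are borrowed. The test function of Lemma \ref{upper}(i), at rest,
appears in \cite{Bi}, \cite{BD}; moving it gives an averaged form of the
Hopf--Lax inequality. Multiplying a caloric function by a function of time is a
familiar device for power nonlinearities. The extraction of a Dirac mass at a
singular point is taken from \cite{MaVe} and \cite[Proposition 3.6]{BD}.
Restarting the equation from an infimum of solutions is the idea of
\cite[Theorem 5.1]{BD}, and the reduction to a countable family is usual in
Perron's method. Lemma \ref{compact} is a standard bootstrap, compare
\cite[Theorem 6.1]{BD}. The only results we use without proof are linear
estimates for the heat equation and the classical solvability of (\ref{eq}) in
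a bounded cylinder with smooth data.

\section{Basic properties of the solutions\label{s2}}

\subsection{Regularity of the weak solutions}

\begin{definition}
\label{def}Let $\omega$ be a domain. A \textbf{weak solution} in $Q_{\omega,T}$
is a nonnegative function
$u\in C((0,T);L_{loc}^{1}(\omega))\cap L_{loc}^{1}((0,T);W_{loc}^{1,1}(\omega))$,
with $|\nabla u|^{q}\in L_{loc}^{1}(Q_{\omega,T})$, which satisfies (\ref{eq})
in $\mathcal{D}'(Q_{\omega,T})$. For smooth bounded $\omega$, it solves the
\textbf{Dirichlet problem} if in addition
\[
u\in C((0,T);L^{1}(\omega))\cap L_{loc}^{1}((0,T);W_{0}^{1,1}(\omega)),\qquad
|\nabla u|^{q}\in L_{loc}^{1}((0,T);L^{1}(\omega)).
\]
It is \textbf{classical} if $u\in C^{2,1}(Q_{\omega,T})$ and, for the Dirichlet
problem, $u\in C^{1,0}(\overline{\omega}\times(0,T))$.
\end{definition}

In the rest of this section $\omega$ is smooth and bounded, and functions are
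extended by $0$ outside $\overline{\omega}$. We treat two cases together,
setting
\[
\omega^{\ast}=\omega\ \text{ if no boundary condition is imposed},\qquad
\omega^{\ast}=\RN\ \text{ for the Dirichlet problem}.
\]
If $u$ is classical, $0<s<t<T$ and
$0\le\zeta\in C_{c}^{2}(\omega^{\ast}\times[s,t])$, then
\begin{equation}
\int(u\zeta)(\cdot,t)+\int_{s}^{t}\!\!\int|\nabla u|^{q}\zeta\le
\int(u\zeta)(\cdot,s)+\int_{s}^{t}\!\!\int u(\zeta_{t}+\Delta\zeta).
\label{green}
\end{equation}
This is Green's formula. For the Dirichlet problem, apply it in
$\{x\in\omega:\dist(x,\partial\omega)>\varepsilon\}$ and let $\varepsilon\to0$.
The boundary terms tend to
$\int_{s}^{t}\int_{\partial\omega}\zeta\,\partial_{\nu}u$, which is nonpositive
because $u\ge0$ vanishes on $\partial\omega$.

\begin{lemma}
\label{compact}Every weak solution in $Q_{\omega,T}$ (resp. of the Dirichlet
problem) is classical. A sequence of such solutions which is bounded in
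$L_{loc}^{1}(\omega^{\ast}\times(0,T))$ has a subsequence converging in
$C_{loc}^{2,1}(Q_{\omega,T})$ (resp. also in
$C_{loc}^{1,0}(\overline{\omega}\times(0,T))$) to a solution of the same
problem.
\end{lemma}

\begin{proof}
We use the following linear estimate. Let
$z\in C([s,t];L^{1}(\omega))\cap L^{1}((s,t);W_{0}^{1,1}(\omega))$ satisfy
$z(\cdot,s)=0$ and $z_{t}-\Delta z=f\in L^{p}(\omega\times(s,t))$. Then, for
$1\le p,r\le\infty$,
\[
\|z\|_{L^{r}}+\|\nabla z\|_{L^{r}}\le C\|f\|_{L^{p}}\qquad\text{if }\quad
\frac{1}{r}>\frac{1}{p}-\frac{1}{N+2},
\]
and for $p>N+2$ the same bound holds for a H\"older norm of $z$ and $\nabla z$
in $\overline{\omega}\times[s,t]$. See \cite[Lemma 3.3]{BaPi} for $p=1$, and
\cite[Theorem IV.9.1, Lemma II.3.3]{LSU} for $p>1$.

Take $z=\zeta u$ with $\zeta\in C_{c}^{\infty}(\omega^{\ast}\times(0,T))$. Then
$|f|\le C(\zeta)E$, where $E=1+u+|\nabla u|^{q}$. Hence, in
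$\omega^{\ast}\times(0,T)$, a bound for $E$ in $L_{loc}^{p}$ gives one in
$L_{loc}^{\tilde{p}}$ whenever $1/\tilde{p}>q(1/p-1/(N+2))$. Since
\[
q\Big(\frac{1}{p}-\frac{1}{N+2}\Big)\le\frac{1}{p}-\frac{2\theta}{N+2},
\]
finitely many steps lead from $p=1$ to $p>N+2$. Thus $u$ and $\nabla u$ are
locally H\"older continuous (resp. up to $\partial\omega$), and the interior
Schauder estimates apply. So $u$ is classical, with local H\"older bounds
depending only on local $L^{1}$ norms of $E$. By (\ref{green}), with $\zeta$
compactly supported in time, these are controlled by local $L^{1}$ norms of
$u$. The Arzel\`a--Ascoli theorem concludes the proof.
\end{proof}

\subsection{Comparison and solvability in a bounded cylinder}

We need two classical facts. Let $\Gamma$ be the parabolic boundary of
$Q_{\omega,T}$.\medskip

\noindent\textbf{(C)} \textit{Let
$v,w\in C^{2,1}(Q_{\omega,T})\cap C(\overline{\omega}\times[0,T))$ be a
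subsolution and a supersolution of (\ref{eq}), of any sign. If $v\le w$ on
$\Gamma$, then $v\le w$ in $Q_{\omega,T}$.}\medskip

Indeed, at a positive maximum of $v-w-\varepsilon t$ on
$\overline{\omega}\times[0,\tau]$, $\tau<T$, we would have $\nabla v=\nabla w$
and $(v-w)_{t}-\Delta(v-w)\ge\varepsilon$, which is impossible.\medskip

\noindent\textbf{(E)} \textit{For every nonnegative $g\in C(\Gamma)$ there is a
classical solution $w\in C(\overline{\omega}\times[0,T))$ with $w=g$ on
$\Gamma$. If $g=0$ on $\partial\omega\times[0,T)$, it is a classical solution
of the Dirichlet problem.}\medskip

For smooth data this is in \cite[Chapter V, \S6]{LSU}, since $q<2$. On each
interval $[0,\tau]$, approximate $g$ uniformly by smooth nonnegative data; in
the Dirichlet case, keep zero lateral values and take the initial values in
$C_{c}^{\infty}(\omega)$. As (\ref{eq}) is invariant under addition of
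constants, (C) shows that the solutions converge uniformly, and Lemma
\ref{compact} applies to them.

\subsection{Upper estimates}

In the next two lemmas, $u$ is a classical solution in $Q_{\omega,T}$ (resp. of
the Dirichlet problem) which is continuous on $\overline{\omega}\times[0,T)$.

\begin{lemma}
\label{upper}(i) Let $0\le\xi\in C_{c}^{\infty}(\RN)$ and $z\in\RN$, with
$\supp\xi+\lambda z\subset\omega^{\ast}$ for all $\lambda\in[0,1]$. Then for
$0<t<T$,
\begin{equation}
\int u(x+z,t)\,\xi^{q'}(x)\,dx\le\int u(\cdot,0)\,\xi^{q'}
+t\int\Big|\frac{z}{t}\,\xi-q'\nabla\xi\Big|^{q'}. \label{move}
\end{equation}
(ii) Let $0\le\chi\in C_{c}^{\infty}(\omega^{\ast})$ be equal to $1$ near a
compact set $K$. Then for $x\in K$ and $0<t<T$,
\begin{equation}
u(x,t)\le\big(G_{t}\ast(\chi u(\cdot,0))\big)(x)
+C(K,\chi)\int_{0}^{t}\!\!\int_{\supp\chi}u. \label{heat}
\end{equation}
\end{lemma}

\begin{proof}
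(i) Let $b=z/t$ and $\zeta(x,\tau)=\xi^{q'}(x-\tau b)$, which is $C^{2}$ since
$q'>2$. Integrate by parts and use $AB\le A^{q}+B^{q'}$. With $\xi$ evaluated
at $x-\tau b$, we get
\[
\int u(\zeta_{\tau}+\Delta\zeta)
=\int\xi^{q'-1}\nabla u\cdot(b\xi-q'\nabla\xi)
\le\int|\nabla u|^{q}\zeta+\int|b\xi-q'\nabla\xi|^{q'}.
\]
Insert this in (\ref{green}) and let $s\to0$.\medskip

(ii) Take $\zeta(y,\tau)=\chi(y)G_{t+\varepsilon-\tau}(x-y)$. Each term of
$\zeta_{\tau}+\Delta\zeta$ contains a derivative of $\chi$, and these vanish
near $K$. So $|\zeta_{\tau}+\Delta\zeta|\le C(K,\chi)$. Let $s\to0$ and
$\varepsilon\to0$ in (\ref{green}).
\end{proof}

\subsection{Lower estimate}

\begin{lemma}
\label{lower}There is $c=c(N,q)>0$ with the following property. Let
$g\in C_{c}(\omega)$ with $0\le g\le u(\cdot,0)$, let $k=\int g$, and let
$0<d\le\dist(\supp g,\partial\omega)$. Then for $0<t<T$,
\begin{equation}
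u(\cdot,t)\ge e^{-ck^{q-1}t^{\theta}}\,G_{t}\ast g-ckd^{-N-2}t
\qquad\text{in }\RN. \label{low}
\end{equation}
\end{lemma}

\begin{proof}
Since $\rho^{m}e^{-\alpha\rho^{2}}$ is bounded on $[0,\infty)$ for
$m,\alpha>0$, and $\theta-1=-(q+N(q-1))/2$, we can choose $c$ so that
\[
|\nabla G_{t}|^{q}=\Big(\frac{|x|}{2t}\Big)^{q}G_{t}^{q-1}\,G_{t}
\le c\theta t^{\theta-1}G_{t},\qquad G_{t}(x)\le ct|x|^{-N-2}.
\]
Let $h=G_{t}\ast g$. By H\"older's inequality,
\[
|\nabla h|^{q}\le k^{q-1}\,|\nabla G_{t}|^{q}\ast g
\le c\theta k^{q-1}t^{\theta-1}h.
\]
Let $\lambda(t)=e^{-ck^{q-1}t^{\theta}}$. As $\lambda^{q}\le\lambda$, the
right-hand side $V$ of (\ref{low}) satisfies
\[
V_{t}-\Delta V+|\nabla V|^{q}
\le\lambda\big(|\nabla h|^{q}-c\theta k^{q-1}t^{\theta-1}h\big)\le0.
\]
Outside $\omega$ we have $h\le ckd^{-N-2}t$, so $V\le0$ there. Finally
$V(\cdot,0)=g\le u(\cdot,0)$, and (C) gives $V\le u$.
\end{proof}

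\section{Solutions with trace $(\cS,u_{0})$\label{s3}}

We prove the two parts of Theorem \ref{main} together. Set
\[
\cO=\RN\setminus(\cS\cup\partial\Omega)\ \text{ for part (i)},\qquad
\cO=\RN\setminus\cS\ \text{ for part (ii)}.
\]
In both cases $\cO$ is open and nonempty, $\cO\cap\Omega=\cR$, and $u_{0}$,
extended by $0$, is a Radon measure on $\cO$. For nonnegative functions
$f_{n}$, we write $f_{n}\to(\cS,u_{0})$ if
\begin{equation}
\int f_{n}\psi\to\int\psi\,du_{0}\quad\forall\psi\in C_{c}(\cO),\qquad
\int_{B(y,r)}f_{n}\to\infty\quad\forall y\in\cS,\ \forall r>0. \label{conv}
\end{equation}
Let $\cA$ be the set of solutions $u$ such that $u(\cdot,t)\to(\cS,u_{0})$ as
$t\to0$.

This is the set considered in Theorem \ref{main}. For part (i) this is
immediate. For part (ii), weak convergence in $\cR$ clearly implies the first
condition in (\ref{conv}). Conversely, let $\psi$ be bounded and continuous on
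$\Omega$, with support in $\cR$. Its extension by $0$ has compact support in
$\cO$ and is continuous off the $u_{0}$-null set $\partial\Omega$. By the
portmanteau theorem, (\ref{conv}) extends to $\psi$.

\subsection{Uniform bounds near the initial time}

Fix $t_{n}\in(0,T)$ with $t_{n}\to0$. Let $\Omega_{n}=B(0,n)$ if $\Omega=\RN$
(resp. $\Omega_{n}=\Omega$ if $\Omega$ is bounded), and
$Q_{n}=\Omega_{n}\times(t_{n},T)$. We apply Section \ref{s2} in $Q_{n}$, with
$t_{n}$ as initial time. Note that any compact subset of $\RN$ lies in
$\Omega_{n}^{\ast}$ for large $n$.

\begin{proposition}
\label{limit}Let $w_{n}\in C(\overline{\Omega_{n}}\times[t_{n},T))$ be
classical solutions in $Q_{n}$ (resp. of the Dirichlet problem) such that
$f_{n}=w_{n}(\cdot,t_{n})\to(\cS,u_{0})$. Then a subsequence converges locally
uniformly to a solution $u$ in $Q_{\Omega,T}$, which satisfies the following
bounds for $0<t<T$.\medskip

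$\bullet$ If $0\le\chi\in C_{c}^{\infty}(\cO)$ is equal to $1$ near a compact
set $K$, then
\begin{equation}
u(\cdot,t)\le G_{t}\ast(\chi u_{0})+Mt(1+t)\qquad\text{in }K, \label{U}
\end{equation}
where $M=M(N,q,\cO,u_{0},K,\chi)$ does not depend on $(w_{n})$.\medskip

$\bullet$ Let $\mu=\phi u_{0}$ with $\phi\in C_{c}(\cR)$, $0\le\phi\le1$, or
let $\mu$ be a positive multiple of $\delta_{y}$ with $y\in\cS$. Let $k$ be the
mass of $\mu$, and $d$ the distance from $\supp\phi$, or from $y$, to
$\partial\Omega$ ($d=\infty$ if $\Omega=\RN$). Then
\begin{equation}
u(\cdot,t)\ge e^{-ck^{q-1}t^{\theta}}\,G_{t}\ast\mu-ckd^{-N-2}t
\qquad\text{in }\RN. \label{L}
\end{equation}
\end{proposition}

\begin{proof}
(i) Convergence. Take $0\le\xi\in C_{c}^{\infty}(\cO)$ equal to $1$ on some
ball $B$. The integrals $\int f_{n}\xi^{q'}$ are bounded. By (\ref{move}),
$\int_{B+z}w_{n}(\cdot,t)$ is bounded for large $n$, uniformly for $(z,t)$ in
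any compact subset of $\RN\times(0,T)$. Lemma \ref{compact} and a diagonal
argument give the subsequence and the solution $u$.\medskip

(ii) Upper bound. Now take $0\le\xi\in C_{c}^{\infty}(\cO)$ equal to $1$ on
$\supp\chi$. By (\ref{heat}), and (\ref{move}) with $z=0$,
\[
w_{n}(\cdot,t)\le G_{t-t_{n}}\ast(\chi f_{n})
+C(K,\chi)\,t\Big(\int f_{n}\xi^{q'}+t\int|q'\nabla\xi|^{q'}\Big)
\qquad\text{in }K.
\]
Since $\int f_{n}\xi^{q'}\to\int\xi^{q'}du_{0}$, we obtain (\ref{U}) in the
limit.\medskip

(iii) Lower bound. If $\mu=\phi u_{0}$, set $g_{n}=\phi f_{n}$. If
$\mu=k\delta_{y}$, then (\ref{conv}) provides $r_{n}\to0$ such that
$\int_{B(y,r_{n})}f_{n}>k$ for large $n$, and we choose
$g_{n}\in C_{c}(B(y,r_{n}))$ with $0\le g_{n}\le f_{n}$ and $\int g_{n}=k$. In
both cases the $g_{n}$ are supported in a fixed compact set and converge to
$\mu$ as measures. Thus $\int g_{n}\to k$, and
$G_{t-t_{n}}\ast g_{n}\to G_{t}\ast\mu$ pointwise. Also
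$\liminf\dist(\supp g_{n},\partial\Omega_{n})\ge d$. Apply Lemma \ref{lower} to
$w_{n}$ and $g_{n}$, and let $n\to\infty$.
\end{proof}

Let $\cB$ be the set of nonnegative continuous functions on $\RN\times(0,T)$
which vanish for $x\notin\Omega$ and satisfy all the inequalities (\ref{U}) and
(\ref{L}). They need not be solutions. Clearly $\cB$ is stable under finite
minima and maxima.

\begin{lemma}
\label{squeeze}If $v_{n}\in\cB$ and $s_{n}\to0$, then
$v_{n}(\cdot,s_{n})\to(\cS,u_{0})$.
\end{lemma}

\begin{proof}
Let $0\le\psi\in C_{c}(\cO)$. From (\ref{L}) with $\mu=\phi u_{0}$, and
(\ref{U}) with $K=\supp\psi$,
\[
\int\psi\phi\,du_{0}\le\liminf\int v_{n}(\cdot,s_{n})\psi
\le\limsup\int v_{n}(\cdot,s_{n})\psi\le\int\psi\,du_{0}.
\]
Letting $\phi$ increase to $1$ on $\cR$ gives the first condition in
(\ref{conv}). For $y\in\cS$, (\ref{L}) with $\mu=k\delta_{y}$ gives
$\liminf\int_{B(y,r)}v_{n}(\cdot,s_{n})\ge k$, and $k$ is arbitrary.
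\end{proof}

In particular, \textit{the limit $u$ in Proposition \ref{limit} belongs to
$\cA$}. Moreover $\cA\subset\cB$: for $v\in\cA$, apply Proposition \ref{limit}
to the restrictions of $v$ to $Q_{n}$, which are classical by Lemma
\ref{compact}.

\subsection{Minimal and maximal solutions}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The set $\cA$ is nonempty. Let $(K_{n})$ be compact sets increasing to
$\cR$, and $(y_{j})$ a dense sequence in $\cS$. Define
\[
f_{n}=\rho_{n}\ast\Big(u_{0}\llcorner K_{n}+n\sum_{j\le n}\delta_{y_{j}}\Big),
\]
omitting the sum if $\cS=\emptyset$. The $\rho_{n}$ are even mollifiers whose
radii tend to $0$ and are so small that $f_{n}\in C_{c}^{\infty}(\Omega)$. For
$\psi\in C_{c}(\cO)$ and large $n$ we have
$\int f_{n}\psi=\int_{K_{n}}\rho_{n}\ast\psi\,du_{0}$, which tends to
$\int\psi\,du_{0}$. An open ball centred on $\cS$ contains some $y_{j}$, so the
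integral of $f_{n}$ over it is at least $n$ for large $n$. Hence
$f_{n}\to(\cS,u_{0})$. By (E), there is a solution $w_{n}$ in $Q_{n}$ equal to
$f_{n}(x)$ on the parabolic boundary. Proposition \ref{limit} then yields an
element of $\cA$.\medskip

(b) Extremal elements. The space $C(Q_{\Omega,T})$, with locally uniform
convergence, is separable and metrizable. So $\cA$ contains a dense sequence
$(v_{j})$, possibly with repetitions. Set
\[
m_{n}=\min(v_{1},\dots,v_{n})\in\cB.
\]
By (E), there is a solution $w_{n}$ in $Q_{n}$ equal to $m_{n}$ on the
parabolic boundary. By (C), $w_{n}\le v_{j}$ in $Q_{n}$ for all $j\le n$. By
Lemma \ref{squeeze},
\[
w_{n}(\cdot,t_{n})\to(\cS,u_{0}).
\]
Proposition \ref{limit} gives a subsequence converging to some
$u_{\min}\in\cA$. Then $u_{\min}\le v_{j}$ for every $j$, and by density
$u_{\min}\le v$ for every $v\in\cA$.

The same argument with $m_{n}=\max(v_{1},\dots,v_{n})\in\cB$ gives
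$w_{n}\ge v_{j}$ in $Q_{n}$ for $j\le n$, and a limit $u_{\max}\in\cA$ such
that $u_{\max}\ge v$ for every $v\in\cA$.
\end{proof}

\begin{remark}
The blow-up rate on $\cS$ obtained in \cite[Proposition 3.6]{BD} can be read
from (\ref{L}). Let $a=(2-q)/(q-1)$. For $u\in\cA$, $y\in\cS$ and
$d=\dist(y,\partial\Omega)$, the choice $k=t^{(N-a)/2}$ makes
$k^{q-1}t^{\theta}=1$, and so
\[
t^{a/2}u(y,t)\ge e^{-c}(4\pi)^{-N/2}-c\,(t/d^{2})^{(N+2)/2}.
\]
\end{remark}

\begin{remark}
The comparison principle has been applied only in bounded cylinders. This is
why the maximal solution needs no condition on $\cS$ or $u_{0}$ at infinity.
Like the proof in \cite{BD}, ours does not decide whether $u_{\min}=u_{\max}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BaPi}P. Baras and M. Pierre, \textit{Probl\`emes paraboliques
semi-lin\'eaires avec donn\'ees mesures}, Applicable Anal. 18 (1984), 111--149.

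\bibitem{BeLa99}S. Benachour and Ph. Lauren\c{c}ot, \textit{Global solutions to
viscous Hamilton--Jacobi equations with irregular initial data}, Comm. Partial
Differential Equations 24 (1999), 1999--2021.

\bibitem{BeLa01}S. Benachour and Ph. Lauren\c{c}ot, \textit{Very singular
solutions to a nonlinear parabolic equation with absorption. I. Existence},
Proc. Roy. Soc. Edinburgh Sect. A 131 (2001), 27--44.

\bibitem{Bi}M.-F. Bidaut-V\'eron, \textit{Local and global estimates of
solutions of Hamilton--Jacobi parabolic equation with absorption}, Adv.
Differential Equations 20 (2015); arXiv:1407.1969.

\bibitem{BiDao1}M.-F. Bidaut-V\'eron and N. A. Dao, \textit{Isolated initial
singularities for the viscous Hamilton--Jacobi equation}, Adv. Differential
Equations 17 (2012), 903--934.

\bibitem{BiDao2}M.-F. Bidaut-V\'eron and N. A. Dao, \textit{$L^{\infty}$
estimates and uniqueness results for nonlinear parabolic equations with
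gradient absorption terms}, Nonlinear Anal. 91 (2013); arXiv:1202.2674.

\bibitem{BD}M.-F. Bidaut-V\'eron and N. A. Dao, \textit{Initial trace of
solutions of Hamilton--Jacobi parabolic equation with absorption}, Adv.
Nonlinear Stud. 15 (2015). Statements are numbered as in arXiv:1407.4442.

\bibitem{CLS}M. G. Crandall, P.-L. Lions and P. E. Souganidis, \textit{Maximal
solutions and universal bounds for some partial differential equations of
evolution}, Arch. Rational Mech. Anal. 105 (1989), 163--190.

\bibitem{LSU}O. A. Lady\v{z}enskaja, V. A. Solonnikov and N. N. Ural'ceva,
\textit{Linear and Quasilinear Equations of Parabolic Type}, Transl. Math.
Monographs 23, Amer. Math. Soc., Providence, 1968.

\bibitem{MaVe}M. Marcus and L. V\'eron, \textit{Initial trace of positive
solutions of some nonlinear parabolic equations}, Comm. Partial Differential
Equations 24 (1999), 1445--1499.

\bibitem{SoZh}Ph. Souplet and Q. S. Zhang, \textit{Global solutions of
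inhomogeneous Hamilton--Jacobi equations}, J. Anal. Math. 99 (2006), 355--396.

\end{thebibliography}

\end{document}
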